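# High eigenvalues of a solid with many inclusions: homogenisation for wavelengths shorter than the spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Laplacian in a three-dimensional solid containing a cloud of rigid inclusions of size $\varepsilon$ and spacing $d\gg\varepsilon$, with arbitrary positions and shapes. We prove that the homogenised operator $-\Delta+\mu$, where $\mu=O(\varepsilon d^{-3})$ is the density of capacity, describes the spectrum even when the wavelength is much shorter than the spacing. If $\varepsilon\ge d^{3/2}$, the $n$-th eigenvalues of the two operators differ by $o(\varepsilon d^{-3})$, uniformly for $n=o(\varepsilon^{-3})$. The order $\varepsilon^{-3}$ is optimal. We also obtain a formula for the high eigenvalues that is independent of the positions of the inclusions, an approximation of almost all the corresponding eigenfunctions, and a bound on the band gaps of periodic clouds that is independent of the period.

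## 1. Introduction and highlights of results

A cloud of small inclusions is usually replaced by an effective medium on the grounds that the field varies little between neighbouring inclusions. For a cloud of $N$ inclusions this reasoning applies only to modes of index $n\ll N$. A higher mode may vanish at all the inclusions, or be largest there, and so be sensitive to their exact positions.

We show that in three dimensions this sensitivity does not affect the leading term of the eigenvalue shift. The threshold for the validity of the effective medium is set by the size of one inclusion.

### 1.1 Background and previous results

**Mesoscale approximations.** For a fixed number of small inclusions, the first eigenvalue is asymptotically their total capacity divided by the volume of the body [3]. Maz'ya, Movchan and Nieves [1] used the mesoscale method [2] to approximate the first eigenpair for large non-periodic clouds with $\varepsilon<cd^3$. Their problem is the starting point of this paper.

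**Homogenisation approximations.** The capacitary term in the limit equation goes back to Marchenko and Khruslov [4], Rauch and Taylor [5], and Cioranescu and Murat [6]. Operator estimates and convergence rates for eigenvalues in periodic perforations are given in [7, 8]. Fluctuations for random perforations are studied in [9], and scattering by dense clouds at bounded frequency in [10]. These results concern fields that vary slowly on the scale $d$.

**Short waves.** Foldy [11] derived an effective wavenumber formally, by averaging over random positions. For a fixed smooth periodic potential, and for a wide class of almost periodic ones, the integrated density of states has a complete high-energy expansion [12], with constants that depend on the potential. We know of no earlier asymptotic formula for the eigenvalue shift of an arbitrary deterministic cloud at wavelengths shorter than its spacing.

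### 1.2 Highlights of the results

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain, and fix an open set $\omega$ with $\overline\omega\subset\Omega$. Let
$$B_j=B(O_j,d)\subset\omega,\qquad 1\le j\le N,$$
be disjoint balls. The inclusion $F_j\subset \overline{B(O_j,\varepsilon)}$ is the closure of a Lipschitz domain, and $4\varepsilon\le d$. Let $P_j$ be its capacitary potential and $c_j=\int|\nabla P_j|^2\le4\pi\varepsilon$ its capacity. Put
$$F=\bigcup_jF_j,\qquad M=\varepsilon d^{-3},\qquad \mu=\sum_j\frac{c_j}{|B_j|}\,1_{B_j},\qquad\text{so that }0\le\mu\le3M .$$

We denote by $(\lambda_n,u_n)$ the eigenpairs of
$$-\Delta u=\lambda u\ \text{ in }\Omega\setminus F,\qquad \partial u/\partial n=0\ \text{ on }\partial\Omega,\qquad u=0\ \text{ on }\partial F,$$
with $u_n$ extended by zero to $F$. The Neumann eigenpairs of $-\Delta+\mu$ in $\Omega$ are $(\Lambda_n,v_n)$, and the Neumann eigenvalues of $-\Delta$ in $\Omega$ are $\lambda_n^0$. Eigenvalues are listed in increasing order with multiplicity, and eigenfunctions are orthonormal.

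The letters $C$ and $c$ denote sufficiently large and sufficiently small positive constants depending only on $\Omega$ and $\omega$. They do not depend on the number, positions or shapes of the inclusions.

**Theorem 1.** *Let $\varepsilon\le cd$ and $d\le c$. For every $n$ with $\varepsilon^2\Lambda_n\le c$,*
$$|\lambda_n-\Lambda_n|\le CM\big\{(\varepsilon/d)^{1/30}+(\varepsilon^2\Lambda_n)^{1/18}\big\}+C\Lambda_n^{1/2}.\tag{1}$$
*If in addition $\varepsilon\ge d^{3/2}$, then for every $n\le c\varepsilon^{-3}$,*
$$|\lambda_n-\Lambda_n|\le CM\big\{(\varepsilon/d)^{1/30}+(n\varepsilon^3)^{1/27}\big\}.\tag{2}$$

For example, if $\varepsilon=d^{3/2}$ and $N\asymp d^{-3}$, the error is $o(M)$ for the first $o(N^{3/2})$ eigenvalues. Section 8 shows that the approximation can fail for $n\ge C\varepsilon^{-3}$.

The remaining results use the parameter
$$\delta(\lambda)=\big(\varepsilon\lambda^{1/2}+M\lambda^{-1}\big)^{1/9}.$$
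It is small exactly when $\varepsilon d^{-3}\ll\lambda\ll\varepsilon^{-2}$. The product $d\lambda^{1/2}$ may be arbitrarily large.

**Theorem 2.** *If $\lambda_n^0\ge C$ and $\delta(\lambda_n^0)\le c$, then*
$$\lambda_n=\lambda_n^0+\frac1{|\Omega|}\sum_{j=1}^Nc_j+O\Big(\delta(\lambda_n^0)M+\sqrt{\lambda_n^0}\Big).\tag{3}$$
*The same formula holds for $\Lambda_n$.*

**Theorem 3.** *Let $\delta(\lambda)\le c$ and $\lambda^{1/2}\le cM$, and put $J=\{n:|\lambda_n-\lambda|<M\}$. Then $\#J\asymp M\lambda^{1/2}$ and*
$$\frac1{\#J}\sum_{n\in J}\sum_{l\ge1}\min\Big\{1,\frac{(\lambda_n-\Lambda_l)^2}{M^2}\Big\}\,|(u_n,v_l)|^2\le C\delta(\lambda).\tag{4}$$

By Chebyshev's inequality, all but a fraction $C\delta^{1/4}$ of these $u_n$ lie within $L_2$-distance $\delta^{1/8}$ of the span of those $v_l$ for which $|\Lambda_l-\lambda_n|\le\delta^{1/4}M$.

The high-frequency estimates rest on a result for infinite clouds. Suppose that the balls $B_j$ and inclusions $F_j$ form an $L\mathbb Z^3$-periodic family in $\mathbb R^3$, with any period $L$ and any arrangement inside the cell. Let $\overline\mu$ be the capacity per unit volume.

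**Theorem 4.** *Let $\mathcal N$ be the integrated density of states of the Dirichlet Laplacian in $\mathbb R^3\setminus F$, or of $-\Delta+\mu$ in $\mathbb R^3$. If $\delta(\lambda)\le c$, then*
$$\Big|\mathcal N(\lambda)-\frac{\lambda^{3/2}}{6\pi^2}+\frac{\overline\mu\,\lambda^{1/2}}{4\pi^2}\Big|\le C\delta(\lambda)M\lambda^{1/2},\tag{5}$$
*and the interval $[\lambda,\lambda+C\delta(\lambda)M]$ meets the spectrum. The constants here are absolute.*

The one-dimensional analogue is false. A periodic array of weak point scatterers on the line has gaps of length close to $2\overline\mu$ at its high Bragg energies.

Section 2 introduces the model problems, and Section 3 outlines the algorithm. The remainders are estimated in Section 4. Section 5 treats the resulting algebraic system and proves Theorem 4. Theorems 1 and 2 are proved in Section 6, and Theorem 3 in Section 7. Section 8 discusses the range of validity. The Appendix deals with the lowest eigenvalues.

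The Floquet decomposition and the Birman–Schwinger principle used below are classical [15]. Linearising the energy on patches of the Fermi sphere is familiar from the theory of Fermi gases, see for example [17].

## 2. Model problems

In Sections 2–5 the cloud is periodic and all constants are absolute. We dilate space by $k=\lambda^{1/2}$, so that the energy becomes $1$, and keep the notation $F_j,B_j,c_j,\mu,L$ for the dilated objects. Put
$$a=k\varepsilon,\qquad b=kd,\qquad m=ab^{-3}=M/\lambda,\qquad \delta^9=a+m,\qquad w=m\delta^{-3}.$$
We assume that $\delta$ is sufficiently small. Then
$$0\le\mu\le3m,\qquad a/b=(a^2m)^{1/3}\le\delta^9,\qquad w\le\delta^6,\qquad w^2\le\delta^3m.\tag{6}$$

**1. The quasi-periodic problem.** Let $Q$ be the period cell and $\Gamma=(2\pi/L)\mathbb Z^3$. For a periodic function $f$, let $\overline f$ be its mean and $\hat f(p)$, $p\in\Gamma$, its Fourier coefficients. For $q\in\mathbb R^3/\Gamma$ we use the orthonormal basis $|Q|^{-1/2}e^{i\xi\cdot x}$, $\xi\in q+\Gamma$, and the corresponding Sobolev spaces $H^1_q,H^2_q$. Functions of $\xi$ act as Fourier multipliers. We write
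$$\langle X\rangle=(2\pi)^{-3}\int_{\mathbb R^3/\Gamma}X(q)\,dq,\qquad\text{so that}\qquad\Big\langle\sum_{\xi\in q+\Gamma}g(\xi)\Big\rangle=(2\pi)^{-3}\int g .$$

Let $H=-\Delta+U$, where either $U=\mu$, or $U=\tau1_F$ with $\tau$ sufficiently large. We call these two potentials *admissible*. The integrated density of states of $H$ at $1$ is $\langle n_-(H-1)\rangle$, where $n_-$ counts negative eigenvalues.

As $\tau\to\infty$, the forms of $-\Delta+\tau1_F$ increase to the form with Dirichlet conditions on $F$. By monotone convergence [16] and compactness, the resolvents converge in norm and each eigenvalue increases to its Dirichlet counterpart. This holds both in $Q$ and in $\Omega$.

**2. The screened capacitary potential of the cloud.** Let $h$ be the periodic solution of $(1-\Delta+U)h=U$, and put
$$\nu=U(1-h)=(1-\Delta)h .$$
By the maximum principle $0<h<1$. Also $h=G*\nu$, where $G(x)=e^{-|x|}/(4\pi|x|)$. We write $\nu(E)=\int_E\nu$.

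**Lemma 1.** *For every $j$ we have $|\nu(B_j)-c_j|\le C\delta^9c_j$. Moreover*
$$\overline\nu\le Cm,\qquad\overline{h^2}\le C\delta^9m,\qquad\sup_x\int\frac{e^{-2w|x-y|/3}}{(1+|x-y|)^2}\,\nu(y)\,dy\le C\delta^3.\tag{7}$$

*Proof.* If $U=\mu$, then $h\le G*\mu\le3m$, which gives the first claim.

Let $U=\tau1_F$, and let $\rho_j=-\Delta P_j$ be the equilibrium measure of $F_j$, of mass $c_j$. Since $G*\nu\le1$, the Newtonian potential of $\nu1_{F_j}$ is at most $e^{2a}$ on $F_j$. Integrating against $\rho_j$ gives $\nu(F_j)\le e^{2a}c_j$.

Consequently the other inclusions contribute to $h$ on $F_j$ at most
$$Ca\sum_{i\ne j}G\big(\tfrac34(O_i-O_j)\big)\le Cab^{-3}\int G(y/2)\,dy\le Cm .$$
As $G*\rho_j\le1$, it follows that
$$\int h\,d\rho_j\le\nu(F_j)+Cmc_j.$$
The function $h$ minimises $\|h\|_{H^1(Q)}^2+\tau\int_{F\cap Q}(1-h)^2$. Hence it stays bounded in $H^1(Q)$ as $\tau\to\infty$, and every weak limit equals $1$ on $F$. Thus $\int h\,d\rho_j\to c_j$. There are finitely many inclusions in a cell, so the first claim holds for all large $\tau$. It implies $\overline\nu\le Cm$.

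The function $\nu$ is supported in $\bigcup B_j$, and a ball of radius $r$ meets at most $C(1+r^3b^{-3})$ of the $B_j$. Therefore
$$\nu(B(x,r))\le C(a+mr^3).$$
Summation over dyadic annuli bounds the supremum in (7) by $C(a+m/w)\le C\delta^3$. Since $G*G=e^{-|x|}/(8\pi)$, it also gives $G*G*\nu\le C(a+m)$. Hence $\overline{h^2}=\overline{\nu\,(G*G*\nu)}\le C\delta^9m$. $\square$

**3. The equivalent fourth-order problem.** Put $R_0=(1-\Delta)^{-1}$ and $R=(1+H)^{-1}$, and define
$$V=U-URU,\qquad T(\xi)=\tfrac12(|\xi|^4-1),\qquad Y_0z=\sqrt\nu\,z,\qquad Yz=(\sqrt\nu\,z,\;h\nabla z).$$

**Lemma 2.** *For every $q$, in the sense of quadratic forms,*
$$n_-(H-1)=n_-(T+V),\qquad Y_0^*Y_0\le V\le Y^*Y.$$

*Proof.* We have $n_-(H-1)=n_-(\frac12-R)$ and $R=R_0-R_0VR_0$. The substitution $f=(1-\Delta)z$ turns the form $((\frac12-R)f,f)$ into $((T+V)z,z)$. This proves the equality.

For the inequalities we use the identities
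$$(Vz,z)=\min_{y\in H^1_q}\Big\{\|y\|_{H^1}^2+\int U|z-y|^2\Big\},\qquad\|h\varphi\|_{H^1}^2=\int h^2|\nabla\varphi|^2+\int h\nu|\varphi|^2 .$$
The choice $y=hz$ gives the upper bound, because $h\nu+U(1-h)^2=\nu$. The second identity also gives $\|y\|_{H^1}^2\ge\int U\frac{1-h}h|y|^2$. The lower bound then follows from the pointwise inequality
$$\tfrac{1-h}h|y|^2+|z-y|^2\ge(1-h)|z|^2.\qquad\square$$

## 3. Formal asymptotic algorithm

Put
$$s(\xi)=|\xi|^2-1,\qquad S=\{|s|\le4w\},\qquad\Pi=1_S,\qquad\Pi^\perp=1-\Pi .$$
The argument has three steps, justified in Sections 4 and 5.

1. Frequencies outside the thin shell $S$ are discarded, and on the shell $V$ is replaced by $\mu$.
2. The shell is cut into six patches, and the coupling between different patches is discarded.
3. On each patch a shift of $q$ acts as a shift of energy. The count at a sharp energy therefore agrees with an average over an interval of length of order $w\gg m$. First-order perturbation theory applies to this average.

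The discarded operators need not be small in norm. They become small after a few modes are removed, in the following sense.

**Notation.** For a family of operators $A(q)$ we write $A=O_*(\sigma)$ if
$$A=A'+A'',\qquad\|A'\|\le C\sigma,\qquad\langle\operatorname{rank}A''\rangle\le C\delta m .$$
Equivalently, the mean number of singular values exceeding $C\sigma$ is at most $C\delta m$. The property is preserved by finite sums, adjoints and compressions. Let $\|\cdot\|_2$ denote the Hilbert–Schmidt norm. Chebyshev's inequality and the min–max principle give three rules:

- **(a)** If $\langle\|A\|_2^2\rangle\le C\sigma^2\delta m$, then $A=O_*(\sigma)$.
- **(b)** If $A_-\le A\le A_+$ are self-adjoint and $A_\pm=O_*(\sigma)$, then $A=O_*(\sigma)$.
- **(c)** $A=O_*(\sigma)$ if and only if $A^*A=O_*(\sigma^2)$.

## 4. Remainder estimates

For an even kernel $\kappa\in L_1(\mathbb R^3)$ and real bounded periodic functions $f_1,f_2$, put
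$$I_\kappa(f_1,f_2)=\frac1{|Q|}\int_Q\int_{\mathbb R^3}\kappa(x-y)f_1(x)f_2(y)\,dy\,dx .$$
Then $I_\kappa(f,f)=\sum_p\hat\kappa(p)|\hat f(p)|^2$, where $\hat\kappa(p)=\int\kappa(x) e^{-ip\cdot x}dx$. If a multiplier $g\in L_2$ has convolution kernel $\check g$, Parseval's identity in $q$ gives
$$\langle\|f_1\,g\,f_2\|_2^2\rangle=I_{|\check g|^2}(f_1^2,f_2^2).\tag{8}$$

### Frequencies outside the shell

**Lemma 3.** *Let $X$ be $Y_0$, or $Y$, or the column $(Y,Y')$ formed from both admissible potentials. Let $Z\subset S$ be measurable, with $|\{|s|\le w/2\}\setminus Z|\le Cw^2$. Then*
$$XT^{-1}1_{\mathbb R^3\setminus Z}X^*=O_*(\delta),\qquad Xs^{-1}\Pi^\perp=O_*(\delta^2m^{-1/2}).$$

Here and below we omit the null set of $q$ for which $T$ is not invertible.

*Proof.* Consider the multiplier
$$g=g_1+ig_2=\frac1{s-iw}-\frac1{1+|\xi|^2},\qquad\check g(x)=\frac{e^{ir\sqrt{1+iw}}-e^{-r}}{4\pi r},\quad r=|x|,$$
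where $g_1$ and $g_2$ are real. Since $\operatorname{Im}\sqrt{1+iw}\ge w/3$,
$$|\check g|+|\nabla\check g|\le\frac{Ce^{-wr/3}}{1+r},\qquad|\nabla^2\check g|\le\frac{Ce^{-wr/3}}r .$$
By (8),
$$\langle\|YgY^*\|_2^2\rangle=I_{|\check g|^2}(\nu,\nu)+2I_{|\nabla\check g|^2}(h^2,\nu)+I_{|\nabla^2\check g|^2}(h^2,h^2).$$

By (7), the first two terms are at most $C\delta^3m$. In the third, the region $r<1$ contributes at most $C\overline{h^2}$, because $h\le1$. For $r\ge1$ we use $h^2\le G*\nu$, $\int G=1$ and (7), and obtain $C\delta^3\overline{h^2}$. The same bounds apply to the mixed block $YgY'^*$. Thus $\langle\|XgX^*\|_2^2\rangle\le C\delta^3m$, and rule (a) gives
$$Xg_1X^*=O_*(\delta),\qquad Xg_2X^*=O_*(\delta).$$

Enlarging $Z$ so that it contains $\{|s|\le w/2\}$ changes the first operator in the lemma by one of mean rank at most $Cw^2\le C\delta m$. We may therefore assume this inclusion. Since $g_2=w/(s^2+w^2)$ and $T^{-1}-g_1=(w/s)g_2$, we have $|T^{-1}-g_1|\le2g_2$ outside $Z$. On $Z$ we have $|g_1|\le w^{-1}\le17g_2$. Hence
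$$g_1-17g_2\le T^{-1}1_{\mathbb R^3\setminus Z}\le g_1+17g_2,$$
and rule (b) proves the first claim.

The second claim follows from $0\le s^{-2}\Pi^\perp\le2g_2/w$, the identity $\delta/w=\delta^4/m$, and rules (b) and (c). $\square$

### Frequencies inside the shell

If $\xi$ and $\xi-p$ both lie in $S$, then $|p|\le3$ and $\xi$ lies in a slab of thickness $8w/|p|$. A sphere of radius close to $1$ meets this slab in an area at most $Cw/|p|$. Since also $|S|\le Cw$, we obtain
$$|S\cap(S+p)|\le\frac{Cw^2}{|p|+w}\,1_{\{|p|\le3\}}.\tag{9}$$
This estimate has no analogue in dimension one. It says that a given momentum transfer, unless it is very small, is resonant for only a small part of the shell.

**Lemma 4.** *Each of the operators $\Pi(\nu-\mu)\Pi$, $\Pi(Y^*Y-\mu)\Pi$ and $\Pi(V-\mu)\Pi$ is $O_*(\delta m)$.*

*Proof.* Put
$$f=\nu-\sum_j\nu(B_j)|B_j|^{-1}1_{B_j}.$$
By Lemma 1, $|\nu-\mu-f|\le C\delta^9m$ pointwise. Also $\int_{B_j}f=0$ and $\int_{B_j}|f|\le Ca$.

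Introduce the kernel $\kappa(x)=\int_w^1te^{-t^2|x|^2}dt$. It satisfies $0\le\kappa\le1$ and $|\nabla^2\kappa|\le C(1+|x|)^{-4}$. Its Fourier transform is
$$\hat\kappa(p)=\pi^{3/2}\int_w^1t^{-2}e^{-|p|^2/4t^2}\,dt>0 .$$
For $|p|\le3$, integration over $[t_0,2t_0]$ with $t_0=w+|p|/8$ gives $\hat\kappa(p)\ge c/(|p|+w)$. So by (9),
$$\langle\|\Pi f\Pi\|_2^2\rangle=(2\pi)^{-3}\sum_p|\hat f(p)|^2\,|S\cap(S+p)|\le Cw^2I_\kappa(f,f).$$

Let $E_{ij}=\big|\int_{B_i}\int_{B_j}\kappa(x-y)f(x)f(y)\,dy\,dx\big|$ and $r_{ij}=|O_i-O_j|$. Then $E_{ij}\le Ca^2$. Since $f$ has zero mean on both balls, we also have
$$E_{ij}\le Ca^2b^2\sup\{|\nabla^2\kappa(x)|:|x-(O_i-O_j)|\le2b\}.$$

If $b\le1$, the second bound gives
$$\sum_jE_{ij}\le Ca^2b^2\sum_j(1+r_{ij})^{-4}\le Ca^2/b.$$
If $b>1$, we use the first bound when $r_{ij}\le4b$ and the second otherwise, and obtain $\sum_jE_{ij}\le Ca^2$. By (6), in both cases $\sum_jE_{ij}\le C\delta^9a$.

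There are at most $Cb^{-3}$ balls per unit volume, so $I_\kappa(f,f)\le C\delta^9m$. Hence
$$\langle\|\Pi f\Pi\|_2^2\rangle\le Cw^2\delta^9m=C(\delta m)^2\,\delta m ,$$
and rule (a) proves the first claim.

Next,
$$\langle\|h\nabla\Pi\|_2^2\rangle\le Cw\,\overline{h^2}\le C\delta^6m^2,$$
so $h\nabla\Pi=O_*(\sqrt{\delta m})$. Rule (c) gives the second claim. The third follows from Lemma 2 and rule (b). $\square$

### Coupling between patches

Let $e_1,\dots,e_6$ be the vectors of an orthonormal frame and their negatives. Define the cones
$$\mathcal C_i=\{\xi:\xi\cdot e_i>\xi\cdot e_l\text{ for all }l\ne i\},$$
and put $\mu_{\rm diag}=\sum_i1_{\mathcal C_i}\,\mu\,1_{\mathcal C_i}$.

**Lemma 5.** *The frame can be chosen so that $\Pi(\mu-\mu_{\rm diag})\Pi=O_*(\delta m)$.*

*Proof.* Choose the frame at random according to Haar measure. Points in different cones are separated by one of finitely many planes through the origin, each with uniformly distributed normal. For $\xi,\xi-p\in S$ this event has probability at most $C|p|$. By (9) and (6), the expectation of $\langle\|\Pi(\mu-\mu_{\rm diag})\Pi\|_2^2\rangle$ is at most
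$$Cw^2\sum_p|\hat\mu(p)|^2\le Cw^2m^2\le C\delta^3m^3.$$
Fix a frame for which this bound holds, and apply rule (a). $\square$

## 5. The algebraic system and its eigenvalue count

For a set $Z$ of frequencies, let $B_Z$ be the compression of an operator $B$ to the frequencies in $Z$. Put
$$\Xi_Z(B)=n_-(T_Z)-n_-(T_Z+B_Z),\qquad\Xi=\Xi_{\mathbb R^3}.$$

Let $X=Y_0$ or $Y$, let $\alpha>0$, and let $Z$ be bounded or equal to $\mathbb R^3$. The Birman–Schwinger principle states that
$$\Xi_Z(\alpha X^*X)=\#\{\text{eigenvalues of }XT^{-1}1_ZX^*\text{ in }(-\infty,-1/\alpha]\}.\tag{10}$$
Indeed, the eigenvalue branches of $(T+\alpha X^*X)_Z$ are analytic and non-decreasing in $\alpha$, and none vanishes at $\alpha=0$. The kernel of this operator has the same dimension as that of $1+\alpha XT^{-1}1_ZX^*$.

**Lemma 6.** *For both admissible potentials, $\langle\Xi(V)\rangle=\overline\mu/(4\pi^2)+O(\delta m)$.*

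*Proof.* ***Reduction to six matrices.*** With the frame of Lemma 5, define for $|t|\le w/8$
$$Z_i=\{\xi\in\mathcal C_i:|s(\xi)|\le w,\ \operatorname{dist}(\xi,\partial\mathcal C_i)>w\},\qquad Z(t)=\bigcup_i(Z_i+te_i).$$
Put $\beta_i(\xi)=2\xi\cdot e_i$, so that $1\le\beta_i\le3$ on $Z_i$. We have
$$s(\xi+te_i)=s(\xi)+t\beta_i(\xi)+t^2,$$
and the last two terms together are at most $w/2$ in modulus on $S$. Hence $Z_i+te_i\subset S\cap\mathcal C_i$. Moreover $Z(t)$ contains every point with $|s|\le w/2$ at distance more than $2w$ from the boundaries of the cones. Thus Lemma 3 applies to $Z(t)$, uniformly in $t$.

By Lemma 2, $\Xi(\nu)\le\Xi(V)\le\Xi(Y^*Y)$. We apply (10) and Lemma 3 to the outer terms and obtain
$$\langle\Xi_{Z(t)}((1-C\delta)\nu)\rangle-C\delta m\le\langle\Xi(V)\rangle\le\langle\Xi_{Z(t)}((1+C\delta)Y^*Y)\rangle+C\delta m .$$
By Lemmas 4 and 5 and the bound $\mu\le3m$, both perturbations equal $\mu_{\rm diag}+O_*(\delta m)$ on $Z(t)$. We may therefore replace them by $\mu_{\rm diag}-C\delta m$ and $\mu_{\rm diag}+C\delta m$ respectively, after increasing the constants. The resulting matrices split into six blocks.

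In the $i$-th block, write the frequencies as $\xi+te_i$ with $\xi\in Z_i$. The matrix entries of $\mu$ depend only on differences of frequencies and are unchanged. The quasi-momentum is translated by $te_i$, which does not affect $\langle\cdot\rangle$. Finally,
$$T(\xi+te_i)=s(\xi)+t\beta_i(\xi)+O(w^2).$$
By (6), the error $O(w^2)$ is absorbed in $C\delta m$. It changes $\langle n_-(T_{Z(t)})\rangle$ by $O(w^2)$. Setting
$$\Phi(t;B)=\sum_{i=1}^6\Big\langle n_-\big((s+t\beta_i)_{Z_i}\big)-n_-\big((s+t\beta_i+B)_{Z_i}\big)\Big\rangle,$$
we conclude that for every $|t|\le w/8$,
$$\Phi(t;\mu-C\delta m)-C\delta m\le\langle\Xi(V)\rangle\le\Phi(t;\mu+C\delta m)+C\delta m .\tag{11}$$

***Averaging over the shift.*** The middle term of (11) does not depend on $t$, so we may average. Take a smooth even function $\chi\ge0$ supported in $(-w/8,w/8)$, with $\int\chi=1$ and $|\chi'|\le Cw^{-2}$. Put $\Psi(y)=\int_y^\infty\chi$.

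On $Z_i$ let $A=s/\beta_i$ and $W=\beta_i^{-1/2}B_{Z_i}\beta_i^{-1/2}$, where $B=\mu\pm C\delta m$. By Sylvester's law of inertia,
$$\int\chi(t)\,n_-\big((s+t\beta_i+B)_{Z_i}\big)\,dt=\int\chi(t)\,n_-(A+W+t)\,dt=\operatorname{tr}\Psi(A+W).$$

Let $(x_j,\varphi_j)$ and $(y_l,\psi_l)$ be the eigenpairs of $A$ and $A+W$. Then
$$\operatorname{tr}\{\Psi(A+W)-\Psi(A)-\Psi'(A)W\}=\sum_{j,l}|(\varphi_j,\psi_l)|^2\{\Psi(y_l)-\Psi(x_j)-\Psi'(x_j)(y_l-x_j)\}.$$
By Taylor's formula, this is at most $Cw^{-2}\|W\|_2^2$ in modulus. Since $\|W\|\le Cm$ and $|Z_i|\le Cw$, the mean of this error is at most $Cm^2/w=C\delta^3m$.

The matrix $A$ is diagonal, and the diagonal entries of $\mu$ equal $\overline\mu$. Hence
$$\int\chi(t)\Phi(t;B)\,dt=\frac{\overline\mu\pm C\delta m}{(2\pi)^3}\sum_i\int_{Z_i}\chi\Big(\frac s{\beta_i}\Big)\frac{d\xi}{\beta_i}+O(\delta^3m).$$

Take $y=s/\beta_i$ and the direction $\vartheta=\xi/|\xi|$ as coordinates. Then $\beta_i^{-1}d\xi=\frac12(1+O(w))\,dy\,d\vartheta$. Outside a set of directions of measure $O(w)$, the range of $y$ covers the support of $\chi$. So the sum of the six integrals is $2\pi+O(w)$. Together with (11), this proves the lemma. $\square$

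### Completion of the proof of Theorem 4

We have $\langle n_-(T)\rangle=1/(6\pi^2)$. Lemmas 2 and 6 therefore give (5) for both admissible potentials, once the dilation is undone.

Let $\mathcal N_\tau$ and $\mathcal N_F$ correspond to the potential $\tau1_F$ and to Dirichlet conditions. For $\lambda'<\lambda$, dominated convergence in $q$ gives
$$\lim_{\tau\to\infty}\mathcal N_\tau(\lambda')\le\mathcal N_F(\lambda)\le\lim_{\tau\to\infty}\mathcal N_\tau(\lambda).$$
Letting $\lambda'\uparrow\lambda$ proves (5) for $\mathcal N_F$.

Finally, (5) shows that $\mathcal N(\lambda+C_1\delta M)>\mathcal N(\lambda)$ when $C_1$ is a sufficiently large absolute constant. This proves the claim about the spectrum. $\square$

## 6. Completion of the proofs of Theorems 1 and 2

We return to the bounded solid and the original units. Fix a cube $Q$ of side $L$ containing $\overline\Omega$ in its interior, and repeat the cloud periodically. Choose a smooth function $\gamma$ equal to $0$ near $\overline\omega$, and equal to $\pi/2$ near $\partial\Omega$ and outside $\Omega$. Put $\chi_0=\cos\gamma$ and $\chi_1=\sin\gamma$.

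***Transfer of the cloud to the periodic cell.*** The map
$$(u,z)\mapsto(\chi_1u-\chi_0z,\ \chi_0u+\chi_1z)$$
is unitary on $L_2(\Omega)\oplus L_2(Q)$ and is a bijection of $H^1(\Omega)\oplus H^1_q$. On $\omega$ it interchanges the components up to sign. It therefore moves the Dirichlet conditions on $F$, or the potential $\mu$, from the first component to the second.

The map changes the square root of the energy of a unit vector by at most $C_0=\sup|\nabla\gamma|$. By the min–max principle, the square roots of corresponding eigenvalues of the two direct sums differ by at most $C_0$.

Let $\mathsf N(k)$ count either the $\lambda_n<k^2$ or the $\Lambda_n<k^2$, and let $\mathsf N_0(k)$ count the $\lambda_n^0<k^2$. Averaging over $q$, we obtain for $k>C_0$
$$\mathsf N_0(k-C_0)+L^3\mathcal N\big((k-C_0)^2\big)\le\mathsf N(k)+\frac{L^3k^3}{6\pi^2}\le\mathsf N_0(k+C_0)+L^3\mathcal N\big((k+C_0)^2\big).$$

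For the fixed smooth domain $\Omega$ we use Weyl's law with sharp remainder [13, 14]:
$$\mathsf N_0(k)=\frac{|\Omega|}{6\pi^2}k^3+O(k^2),\qquad k\ge1 .\tag{12}$$
Put $\mu_\Omega=|\Omega|^{-1}\sum_jc_j\le3M$, so that $L^3\overline\mu=|\Omega|\mu_\Omega$. Combining (5) and (12), we find for $k\ge C$ and $\delta(k^2)\le c$ that
$$\mathsf N(k)=\frac{|\Omega|}{6\pi^2}(k^2-\mu_\Omega)^{3/2}+O\big(\delta(k^2)Mk+k^2\big).\tag{13}$$
Here we used $\mu_\Omega^2/k\le9\delta^9Mk$.

***Proof of Theorem 2.*** Let $\lambda=\lambda_n^0$. By (12), $n=|\Omega|\lambda^{3/2}/(6\pi^2)+O(\lambda)$. Put
$$k_\pm^2=\lambda+\mu_\Omega\pm C_1\big(\delta(\lambda)M+\lambda^{1/2}\big).$$
Fix $C_1$ large compared with the constants in (12) and (13). The hypotheses then ensure that $k_\pm^2\in[\lambda/2,2\lambda]$, and on this interval $\delta$ is comparable to $\delta(\lambda)$. Formula (13) gives $\mathsf N(k_-)<n\le\mathsf N(k_+)$. This proves (3) for both problems. $\square$

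***Proof of Theorem 1.*** The Appendix shows that
$$|\lambda_n-\Lambda_n|\le C\big\{(\varepsilon/d)^{1/2}+d\Lambda_n^{1/2}\big\}\Lambda_n\qquad\text{if }d^2\Lambda_n\le c .\tag{14}$$

Suppose first that $\Lambda_n\le(d/\varepsilon)^{3/10}M$. Since $Md^2=\varepsilon/d$, estimate (14) applies and gives the bound $CM(\varepsilon/d)^{1/20}$.

Suppose now that $\Lambda_n>(d/\varepsilon)^{3/10}M$. Then $\Lambda_n/2\le\Lambda_n-3M\le\lambda_n^0\le\Lambda_n$, and so
$$\delta(\lambda_n^0)\le C\{(\varepsilon^2\Lambda_n)^{1/18}+(\varepsilon/d)^{1/30}\}.$$
If $\lambda_n^0$ exceeds the constant required in Theorem 2, we subtract the two versions of (3) and obtain (1). Otherwise $\Lambda_n\le C$. Since $d\le c$, estimate (14) then gives the bound $C\Lambda_n^{1/2}$. This proves (1).

If $\varepsilon\ge d^{3/2}$, then $M\varepsilon\ge1$, so $\Lambda_n^{1/2}\le M(\varepsilon^2\Lambda_n)^{1/2}$. By (12),
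$$\varepsilon^2\Lambda_n\le C(n\varepsilon^3)^{2/3}+3(\varepsilon/d)^3.$$
Hence (1) implies (2). $\square$

## 7. Approximation of the eigenfunctions

We first work in the dilated periodic setting of Section 2. Let $U=\tau1_F$ and $U'=\mu$, and mark all objects associated with $U'$ by a prime. For $u,u'\in H_q^2$ put
$$[u]=\|u\|+m^{-1}\|(H-1)u\|,\qquad[u']'=\|u'\|+m^{-1}\|(H'-1)u'\| .$$

**Lemma 7.** *There are two subspaces of $H^2_q$, whose codimensions have mean at most $C\delta m$, such that for $u$ in the first and $u'$ in the second,*
$$|((U-U')u,u')|\le C\delta m\,[u]\,[u']'.$$

*Proof.* Put $f=(H-1)u$ and $z=R_0(2u+f)=u+R_0Uu$. Define $z'$ in the same way. Then $\|z\|\le2[u]$. Since $V=UR(1-\Delta)$, we have $Vz=Uu$ and $u=z-R_0Vz$. It follows that
$$((U-U')u,u')=(Vz,z')-(z,V'z'),\qquad sz+2R_0Vz=f .\tag{15}$$

Let $X=(Y,Y')$. By Lemma 2, $V=X^*\Theta X$ and $V'=X^*\Theta'X$ with $0\le\Theta,\Theta'\le1$. As $2R_0s^{-1}=T^{-1}$, the second identity in (15) gives
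$$X\Pi^\perp z=Xs^{-1}\Pi^\perp f-(XT^{-1}\Pi^\perp X^*)\,\Theta Xz .$$

By Lemma 4 and rule (c), $X\Pi=O_*(m^{1/2})$. Apply this and Lemma 3 with $Z=S$. We restrict $u$ to the subspace on which the finite-rank parts of these operators annihilate the vectors $z$, $f$ and $\Theta Xz$ to which they are applied. Its mean codimension is at most $C\delta m$, and on it
$$\|X\Pi z\|\le Cm^{1/2}[u],\qquad\|X\Pi^\perp z\|\le C\delta^2m^{1/2}[u]+C\delta\|Xz\| .$$
Since $\delta$ is small, this implies $\|X\Pi^\perp z\|\le C\delta m^{1/2}[u]$. The same estimates hold for $z'$. Therefore
$$(Vz,z')-(z,V'z')=(\Pi(V-V')\Pi z,z')+O(\delta m\,[u][u']').$$
By Lemma 4, $\Pi(V-V')\Pi=O_*(\delta m)$. One further restriction of $u$ completes the proof. $\square$

***Proof of Theorem 3.*** Write $k=\lambda^{1/2}$. The hypotheses give $k\le cM\le c\lambda$, so $k$ is large. By (13), $\#J\asymp Mk$, and at most $CMk$ of the $\lambda_n$ lie within $2M$ of $\lambda$.

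The dilated cell has volume $k^3L^3$. We can therefore fix $q$ for which the two codimensions in Lemma 7 add up to at most $C\delta Mk$. In the original units the lemma holds with $m$ replaced by $M$ and with $H-1,H'-1$ replaced by $H-\lambda,H'-\lambda$.

From now on $H$ and $H'$ denote the Neumann operators in $\Omega$ with potentials $U$ and $U'$. For $u$ in their domain, $\|\nabla u\|^2\le2\lambda[u]^2$. Hence $\chi_0u$, regarded as an element of $H^2_q$, satisfies
$$[\chi_0u]\le C(1+k/M)[u]\le C[u].$$
The same holds for $[\,\cdot\,]'$. Since $\chi_0=1$ on the supports of $U$ and $U'$, the bound of Lemma 7 holds in $\Omega$, on subspaces of total codimension at most $C\delta Mk$.

Let $E$ be the spectral projection of $H$ for $(\lambda-M,\lambda+M)$. For large $\tau$ its rank is at most $CMk$. Put
$$D=\big(1+M^{-1}|H'-\lambda|\big)^{-1}(H-H')E .$$
Writing $H-H'=(H-\lambda)-(H'-\lambda)$, we see that $\|D\|\le2M$. Moreover
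$$[Eu]\le2\|u\|,\qquad\big[(1+M^{-1}|H'-\lambda|)^{-1}u'\big]'\le2\|u'\|.$$
So the bound just obtained shows that at most $C\delta Mk$ singular values of $D$ exceed $C\delta M$. Hence $\|D\|_2^2\le C\delta M^3k$.

Let $(\lambda_n^\tau,u_n^\tau)$ be an eigenpair of $H$ with $|\lambda_n^\tau-\lambda|<M$. Then
$$|(Du_n^\tau,v_l)|=\frac{|\lambda_n^\tau-\Lambda_l|\,|(u_n^\tau,v_l)|}{1+|\Lambda_l-\lambda|/M}\ge\frac M3\min\Big\{1,\frac{|\lambda_n^\tau-\Lambda_l|}M\Big\}\,|(u_n^\tau,v_l)| .$$
Square, sum over $n$ and $l$, and let $\tau\to\infty$. The eigenvalues converge, and so do the spectral projections associated with each limiting eigenvalue. Hence the double sum in (4) is at most $C\delta Mk$. Division by $\#J$ proves the theorem. $\square$

## 8. Dilute clusters, large clusters and the range of validity

The shift $|\Omega|^{-1}\sum c_j$ in (3) is the expression that gives the first eigenvalue for a dilute cluster. For a large cluster, the first eigenvalue depends on the positions of the inclusions, through the algebraic system of [1]. Theorem 2 shows that this dependence disappears from the leading term of the shift when $M\ll\lambda_n^0\ll\min\{\varepsilon^{-2},M^2\}$.

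The order of the range of indices in (2) cannot be improved.

**Lemma 8.** *Let the inclusions be balls of radius $\varepsilon\ge d^{3/2}$, and let $N\ge c_0d^{-3}$. Then $\lambda_n-\Lambda_n\ge M$ for all $n\ge C\varepsilon^{-3}$, where $C$ depends also on $c_0$.*

*Proof.* Put $k=\lambda_n^{1/2}$ and $x=k\varepsilon$. Since $\lambda_n\ge\lambda_n^0$, formula (12) shows that $x$ is as large as we wish if $C$ is large. Each inclusion then has at least $cx^3$ interior Dirichlet eigenvalues below $k^2$. Dirichlet bracketing and (12) give
$$n+cNx^3\le\frac{|\Omega|}{6\pi^2}k^3+Ck^2 .$$
Using (12) again, we obtain $\lambda_n^0\le k^2-cNx^3/k+Ck$.

Now $Nx^3/k\ge c_0x^2M$, $k\le xM$ and $\Lambda_n\le\lambda_n^0+3M$. Therefore
$$\lambda_n-\Lambda_n\ge M(cc_0x^2-Cx-3)\ge M.\qquad\square$$

We make no claim that the exponents in the remainders are optimal. The term $\Lambda_n^{1/2}$ in (1) comes from the exterior boundary. When $\varepsilon\ll d^{3/2}$, it restricts the useful range of (1) to $\Lambda_n\ll M^2$. Theorem 4 has no such restriction.

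## Appendix: The lowest eigenvalues

We prove (14) by a standard capacitary corrector argument. Put $\mathcal E(v)=\int_\Omega(|\nabla v|^2+\mu|v|^2)$.

For $v\in H^1(\Omega)$, let $\tilde v$ be obtained by replacing $v$ in each $B_j$ by the harmonic function with the same boundary values. Put $\tilde v_j=\tilde v(O_j)$, which is the mean of $\tilde v$ over $B_j$. The Friedrichs inequality and the interior gradient estimate give
$$\|v-\tilde v\|_{B_j}\le Cd\|\nabla v\|_{B_j},\qquad\sup_{B(O_j,2\varepsilon)}|\nabla\tilde v|\le Cd^{-3/2}\|\nabla v\|_{B_j}.\tag{A.1}$$

***Upper bound for $\lambda_n$.*** Since $P_j\le\varepsilon/|x-O_j|$, the function
$$\psi_j=\frac{(P_j-\varepsilon/d)_+}{1-\varepsilon/d}$$
belongs to $H_0^1(B_j)$, equals $1$ on $F_j$, and satisfies $\|\nabla\psi_j\|^2\le(1+C\varepsilon/d)c_j$. Let $\zeta_j$ be a cut-off equal to $1$ on $B(O_j,\varepsilon)$, supported in $B(O_j,2\varepsilon)$, with $|\nabla\zeta_j|\le C/\varepsilon$. Then
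$$u=\tilde v-\sum_j\{\tilde v_j\psi_j+\zeta_j(\tilde v-\tilde v_j)\}$$
vanishes on $F$ and depends linearly on $v$. By (A.1) and $Md^2=\varepsilon/d$,
$$c_j^{1/2}|\tilde v_j|\le\|\mu^{1/2}v\|_{B_j}+C(\varepsilon/d)^{1/2}\|\nabla v\|_{B_j},\qquad\|\nabla(\zeta_j(\tilde v-\tilde v_j))\|\le C(\varepsilon/d)^{3/2}\|\nabla v\|_{B_j}.$$

The corrections lie in $H^1_0(B_j)$, so they are orthogonal to $\tilde v$ in the Dirichlet product. Hence
$$\|\nabla u\|^2\le\big(1+C(\varepsilon/d)^{1/2}\big)\mathcal E(v),\qquad\|u-v\|\le Cd\,\mathcal E(v)^{1/2}.$$
The min–max principle gives the upper bound in (14). In particular $\lambda_n\le2\Lambda_n$.

***Lower bound for $\lambda_n$.*** Let $u\in H^1(\Omega)$ vanish on $F$. In $B_j$ the function $\tilde u-u$ belongs to $H^1_0(B_j)$. By (A.1), its modulus on $F_j$ is at least $|\tilde u_j|-C\varepsilon d^{-3/2}\|\nabla u\|_{B_j}$. The variational definition of capacity therefore gives
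$$c_j^{1/2}|\tilde u_j|\le\|\nabla(\tilde u-u)\|_{B_j}+C(\varepsilon/d)^{3/2}\|\nabla u\|_{B_j}.$$
By Poincaré's inequality,
$$\int_{B_j}\mu|\tilde u|^2\le c_j|\tilde u_j|^2+C(\varepsilon/d)\|\nabla u\|_{B_j}^2.$$
Since $\|\nabla u\|^2=\|\nabla\tilde u\|^2+\|\nabla(\tilde u-u)\|^2$, we obtain
$$\mathcal E(\tilde u)\le(1+C\varepsilon/d)\|\nabla u\|^2,\qquad\|\tilde u-u\|\le Cd\|\nabla u\| .$$
The min–max principle and $\lambda_n\le2\Lambda_n$ give the lower bound in (14). $\square$
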